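\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Absolutely flat algebras via permutation relations}
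\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coulembier and Sherman on simple and semisimple algebras in well-fibered symmetric tensor categories. We use only that every object has a tensor power on which the permutations are linearly dependent. A relation of minimal degree yields a form of Cramer's rule, which settles the commutative case, and a central polynomial, which settles the noncommutative case. The theorem therefore holds in every pretannakian category of moderate growth, over any field.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Every module over a field is flat, and a finite dimensional algebra with zero radical is a product of simple algebras. The usual proofs rely on bases and idempotents, which are not available for algebras in a tensor category. Indeed, Coulembier and Sherman showed that the analogues of both statements can fail in pretannakian categories of superexponential growth, see \cite[\S 4.3]{CS}. Their main theorem is that they survive in \emph{well-fibered} categories, meaning those with a symmetric tensor functor to a geometrically reductive and maximally nilpotent pretannakian category.

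The purpose of this paper is to give an elementary proof of that theorem, in a stronger form. The statement below combines Lemma~\ref{lem:P} with Theorems~\ref{thm:comm} and~\ref{thm:fin}.

\medskip

{\bf Theorem A:} {\em Let $\cC$ be a pretannakian category over a field $\bk$, and assume that $\cC$ is well-fibered or of moderate growth.
\begin{enumerate}
\item A simple commutative algebra in $\Ind\cC$ is artinian and absolutely flat.
\item A semisimple commutative algebra in $\Ind\cC$ is a finite product of simple algebras.
\item A semisimple algebra in $\cC$ is a finite product of simple algebras and is absolutely flat.
\end{enumerate}}

\medskip

In \cite[Theorem~A]{CS}, the category is well-fibered, $\bk$ is algebraically closed, and part~(3) requires $\mathrm{char}(\bk)>0$. The case of moderate growth is obtained there only conditionally on conjectures from \cite{BEO,Co2}. Part (3) for supergroups in characteristic zero was left open as \cite[Question~5.16]{CS}. Since then, finite symmetric tensor categories in positive characteristic have been shown to be well-fibered, by \cite{CF,OA} together with \cite{Co4,CFNO}. We use none of these results.

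The proof of (1) in \cite{CS} first identifies a simple algebra with the functions on a homogeneous space, by means of the algebraic geometry in tensor categories of \cite{Co2,Co3,CS2}. Part (2) rests on the Nakayama lemma of \cite{Co2}. Part (3) is reduced, through Frobenius kernels, to the Etingof--Ostrik conjecture proved in \cite{CSZ}.

Our proof stays inside $\cC$ and replaces all of this by one observation. Take a linear relation of minimal degree among permutations, and isolate the permutations that fix the last letter. By minimality their contribution is non-zero, and it can play the role of a maximal non-vanishing minor of a matrix. Beyond generalities on tensor categories, the only result quoted in the proof of Theorem~A is the formula for the square of a Young symmetriser.

The description by homogeneous spaces in \cite[Theorem~B(1)]{CS}, which extends a result of Magid \cite{Ma}, now becomes a consequence of Theorem~A and classical tannakian theory. We derive it in \S\ref{sec:groups}. The other two parts of \cite[Theorem~B]{CS} are special cases of Theorem~A.

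\medskip

{\bf Theorem B:} {\em Assume that $\bk$ is algebraically closed. Let $A$ be a simple commutative algebra in the category of rational representations of an affine group scheme $G$ over $\bk$, and let $\mL$ be an algebraic closure of the field $A^G$. Then $A\otimes_{A^G}\mL\cong \mL[G_{\mL}]^H=\mL[G_{\mL}/H]$ for an exact subgroup $H$ of $G_{\mL}$.}

\medskip

We do not revisit the variant of Theorem~B for group schemes in other base categories, \cite[Theorem~6.4]{CS}, or the appendices of \cite{CS}.

Our method has the following sources. The closest precedent for Section~\ref{sec:comm} is the work of Etingof and Penneys \cite{EP}. They derive rigidity of non-negligible objects from a linear dependence between permutations, by analysing the last strand. The rank function we use extends the invariant $\mathsf{sd}$ of \cite[Definition~4.1]{CEO1} from objects to submodules. In characteristic zero, a relation among permutations amounts to the vanishing of a Schur functor, as in \cite{De2}; see also \cite{OS}. Such relations also appear in the recent preprint \cite{ISF} on tensor triangular geometry. We have seen only an excerpt of it, and cannot exclude an overlap in technique.

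Section~\ref{sec:fin} adapts ideas from the theory of rings with polynomial identities. These are Razmyslov's construction of central polynomials by transposing a Capelli polynomial \cite{Ra}, Rowen's theorem that non-zero ideals meet the centre \cite{Ro}, and the passage from central polynomials to separability in proofs of the Artin--Procesi theorem, see \cite{Am,Br}. We prove everything that we need from this theory.

\section{Preliminaries}

Throughout, $\bk$ is a field and $\cC$ is a pretannakian category over $\bk$.

\subsection{Tensor categories and algebras}\label{sec:alg}

We follow the terminology of \cite{CS}. A {\bf pretannakian} category is an essentially small $\bk$-linear abelian rigid symmetric monoidal category with $\End(\unit)=\bk$ in which every object $X$ has finite length $\ell(X)$. The unit is simple. The tensor product on $\Ind\cC$ is exact, tensoring with a non-zero object is faithful, and every ind-object is the union of its subobjects in $\cC$. Tensor functors are exact by definition, and hence faithful.

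We say that $\cC$ has {\bf moderate growth} if $\ell(X^{\otimes n})$ is at most exponential in $n$, for each $X\in\cC$. From the definition of a {\bf well-fibered} category we need only the following part, see \cite[Definition~5.3]{CS}. There is a symmetric tensor functor to a pretannakian category $\cD$ in which every simple object $L\not\cong\unit$ has $S^nL=0$ for large $n$. Here $S^nL$ is the object of $S_n$-coinvariants of $L^{\otimes n}$.

An {\bf ind-algebra} $A$ is a unital associative algebra in $\Ind\cC$. Modules are taken in $\Ind\cC$, and ideals are two-sided. A module is {\bf faithful} if its annihilator ideal is zero. We write $\JJ(A)$ for the intersection of the annihilators of the simple left modules. We call $A$
\begin{itemize}
\item {\bf simple} if it has exactly two ideals;
\item {\bf prime} if $A\neq0$ and products of non-zero ideals are non-zero;
\item {\bf artinian} if the free modules $A\otimes X$ and $X\otimes A$ have finite length for all $X\in\cC$;
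\item {\bf semisimple} if it is artinian and $\JJ(A)=0$;
\item {\bf absolutely flat} if $-\otimes_A-$ is exact in both variables.
\end{itemize}

\begin{lemma}\label{lem:CRT}
Let $A$ be a semisimple ind-algebra. If every quotient algebra of $A$ with a faithful simple module is simple, then $A$ is a finite product of simple algebras.
\end{lemma}
\begin{proof}
The annihilators of the simple modules are maximal ideals with zero intersection. Since $A$ is artinian, finitely many of them already have zero intersection. Now apply the Chinese remainder theorem.
\end{proof}

\subsection{Families}\label{sec:fam}

We describe morphisms by multilinear formulas, as follows. A {\bf family} in $Y\in\Ind\cC$ is a morphism $T\to Y$, and $T$ is its {\bf parameter object}. A {\bf variable} in $Y$ is the family $\mathrm{id}_Y$. A family in $Y\otimes Y'$ is written $p\otimes q$, as in Sweedler's notation.

A word in families denotes a morphism out of the tensor product of their parameter objects: apply the families, use the braiding to put the factors in the written order, and multiply. For example, given $p\otimes q:T\to A\otimes A$ and a variable $y$ in an ind-algebra $A$, the word $pyq$ is the composite
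\[T\otimes A\longrightarrow A\otimes A\otimes A\xrightarrow{\;(2,3)\;}A\otimes A\otimes A\longrightarrow A.\]
Distinct families have separate parameter objects unless stated otherwise. In each of our identities, every parameter object occurs exactly once in every term. To substitute into such an identity, or to multiply it by further letters, is to tensor an equality of morphisms with an object and compose it with other morphisms. Hence these manipulations are valid in $\Ind\cC$.

We will use two cancellation rules. Both follow by passing to the ideals generated by the images of the families.
\begin{enumerate}
\item[(C1)] If $u,v$ are non-zero families in a prime algebra $A$, and $y$ is a variable in $A$, then $uyv\neq0$.
\item[(C2)] If $z$ is a non-zero family in a simple commutative algebra $Z$, and $v$ is a family in a $Z$-module with $zv=0$, then $v=0$.
\end{enumerate}

\subsection{Permutation relations}

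The only property of $\cC$ that we will use is the following.
\begin{enumerate}
\item[(P)] For every $X\in\cC$ there are $n\geq1$ and $0\neq c\in\bk S_n$ such that $c$ annihilates $X^{\otimes n}$.
\end{enumerate}
The next lemma is known, see \cite[\S 4]{CEO1} and \cite[Lemma~5.4]{CS}. We include a direct proof.

\begin{lemma}\label{lem:P}
If $\cC$ is of moderate growth or well-fibered, then it satisfies {\rm(P)}.
\end{lemma}
\begin{proof}
In the first case, $\dim_{\bk}\End(X^{\otimes n})\leq\ell((X\otimes X^\ast)^{\otimes n})<n!$ for large $n$.

In the second case, faithfulness of $\cC\to\cD$ allows us to take $X\in\cD$. A composition series gives $\gr X=\unit^m\oplus Y$, where $Y$ is a sum of non-trivial simple objects, so that $S^NY=0$ for some $N\geq1$. The symmetriser in $\bk S_N$ annihilates $Y^{\otimes N}$, since it factors through $S^NY$. The antisymmetriser in $\bk S_{m+1}$ annihilates $(\unit^m)^{\otimes (m+1)}$.

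Set $p=\mathrm{char}(\bk)$ if this is positive, and $p=2$ otherwise. Consider the Young diagram with rows of lengths $q(p-1),\dots,2(p-1),p-1$, where $q$ is so large that at least $qN$ boxes lie below the $m$-th row. Let $n$ be its size, and let $0\neq c=c_{\rm row}c_{\rm col}\in\bk S_n$ be its Young symmetriser. Then $c^2=\kappa c$, where $\kappa$ is the product of the hook lengths, see \cite[4.12 and Lemma~4.26]{FH}. A box with leg length $\beta$ has arm length $\beta(p-1)+\rho$ with $0\leq\rho\leq p-2$, and thus hook length $\beta p+\rho+1$. Hence $\kappa\neq0$ in $\bk$.

Now $(\gr X)^{\otimes n}$ is a direct sum indexed by the sets $B$ of boxes, where $B$ records the positions of the factors $Y$. Let $W_i$ be the sum of the terms with $|B|=i$, which is $S_n$-stable. If $i\geq qN$, then each such $B$ has $N$ boxes in one row, so $c_{\rm row}W_i=0$. If $i<qN$, then for each such $B$ some column has $m+1$ boxes outside $B$, so $c_{\rm col}W_i=0$. Therefore $c$ annihilates $(\gr X)^{\otimes n}=\gr(X^{\otimes n})$. The idempotent $c/\kappa$ thus acts nilpotently on $X^{\otimes n}$, so it acts as zero.
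\end{proof}

Using the transpositions $(j,r+1)$, we can write any $c\in\bk S_{r+1}$ uniquely as
\[c=c_0-\sum_{j=1}^r c_j\cdot(j,r+1),\qquad c_0,\dots,c_r\in\bk S_r.\]
In any $\bk$-linear symmetric monoidal category, its action on a tensor power is then
\begin{equation}\label{eq:last}
\begin{split}
c(v_1\otimes\cdots\otimes v_r\otimes v)\;=\;&c_0(v_1\otimes\cdots\otimes v_r)\otimes v\\
&-\sum_{j=1}^r c_j(v_1\otimes\cdots\otimes v_{j-1}\otimes v\otimes v_{j+1}\otimes\cdots\otimes v_r)\otimes v_j.
\end{split}
\end{equation}
If $c\neq0$, we can arrange that $c_0\neq0$ by replacing $c$ with $c\sigma$ for a suitable $\sigma\in S_{r+1}$.

\medskip

\emph{From now on we assume that $\cC$ satisfies {\rm(P)}.}

\section{Commutative ind-algebras}\label{sec:comm}

This section establishes the first two parts of Theorem~A.

\begin{thm}\label{thm:comm}
Let $A$ be a commutative ind-algebra in $\cC$.
\begin{enumerate}
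\item If $A$ is simple, then it is artinian and absolutely flat.
\item If $A$ has a faithful simple module, then it is simple.
\item If $A$ is semisimple, then it is a finite product of simple algebras.
\end{enumerate}
\end{thm}

\subsection{Cramer's rule}

Let $A\neq0$ be a commutative ind-algebra and let $P=X\otimes A$, with $X\in\cC$. The $n$-th tensor power of $P$ over $A$ is $X^{\otimes n}\otimes A$. For a submodule $N\subset P$, let $N^n\subset X^{\otimes n}\otimes A$ be the image of the $n$-th tensor power of $N$ over $A$. It is stable under $S_n$, and $N^0=A$.

\begin{definition}
The {\bf rank} $\rk N$ is the least $r\geq0$ for which some non-zero element of $\bk S_{r+1}$ annihilates $N^{r+1}$.
\end{definition}

The rank is finite by (P), and $N\subset N'$ implies $\rk N\leq\rk N'$. If $r=\rk N$, then no non-zero element of $\bk S_r$ annihilates $N^r$.

\begin{lemma}\label{lem:Cramer}
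Let $N\subset N'\subset P$ be submodules of the same rank. There is a non-zero ideal $I$ of $A$ such that
\begin{enumerate}
\item $IN'\subset N$;
\item $I$ annihilates the kernel of $N\otimes_AM\to P\otimes_AM$, for every $A$-module $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the common rank, and choose $c\in\bk S_{r+1}$ that annihilates $(N')^{r+1}$ and has $c_0\neq0$. Take variables $v_1,\dots,v_r$ in $N$, $v$ in $P$, and $\lambda$ in $(X^{\otimes r})^\ast$. We view $\lambda$ as an $A$-linear form on $X^{\otimes r}\otimes A$. With $T=(X^{\otimes r})^\ast\otimes N^{\otimes r}$, the formulas
\begin{align*}
d&=\lambda\big(c_0(v_1\otimes\cdots\otimes v_r)\big),\\
e(v)&=\sum_{j=1}^r\lambda\big(c_j(v_1\otimes\cdots\otimes v_{j-1}\otimes v\otimes v_{j+1}\otimes\cdots\otimes v_r)\big)\,v_j
\end{align*}
define a morphism $d:T\to A$ and an $A$-linear morphism $e:T\otimes P\to N$. By adjunction, $d$ corresponds to $c_0:N^{\otimes r}\to X^{\otimes r}\otimes A$. Since $\rk N=r$, it is non-zero. Let $I$ be the ideal generated by its image.

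Apply $\lambda$ to the first $r$ factors of \eqref{eq:last}, read in the category of $A$-modules. For $v$ in $N'$ the left-hand side vanishes, so
\[dv=e(v)\qquad\text{on }T\otimes N'.\]
As $e$ takes values in $N$, this proves (1). It also shows that the composite
\[T\otimes N\otimes_AM\longrightarrow T\otimes P\otimes_AM\xrightarrow{\;e\otimes_AM\;}N\otimes_AM\]
is multiplication by $d$, which proves (2).
\end{proof}

\begin{remark}
For vector spaces and $A=\bk$, the rank is the dimension and $c$ is the antisymmetriser. Then $d$ runs through the $r\times r$ minors, and $dv=e(v)$ is the usual rule of Cramer.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:comm}}

For part (1), simplicity forces $I=A$ in Lemma~\ref{lem:Cramer}. By Lemma~\ref{lem:Cramer}(1), the rank is strictly increasing on submodules of $P=X\otimes A$. Hence $P$ has length at most $\rk P$, and $A$ is artinian.

Next, take a submodule $N\subset P$ and any inclusion of modules $M'\subset M$. Since $P$ is flat, the snake lemma gives an exact sequence
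\[\ker\big(N\otimes_A(M/M')\to P\otimes_A(M/M')\big)\longrightarrow (P/N)\otimes_AM'\longrightarrow (P/N)\otimes_AM.\]
The first term vanishes by Lemma~\ref{lem:Cramer}(2) with $N'=N$, so $P/N$ is flat. Every module is a directed union of modules of the form $P/N$, and is therefore flat.

For part (2), write the faithful simple module as $P/N$ with $P=X\otimes A$. Suppose that $J$ is a non-zero proper ideal. Then $J(P/N)=P/N$, so $N$ maps onto $P/JP=X\otimes A/J$. Hence $N^n$ maps onto $X^{\otimes n}\otimes A/J$ for all $n$. Since $A/J\neq0$, an element of $\bk S_n$ that annihilates $N^n$ must annihilate $X^{\otimes n}$, and thus $P^n$. Therefore $\rk N=\rk P$. By Lemma~\ref{lem:Cramer}(1), a non-zero ideal annihilates $P/N$, which contradicts faithfulness.

Part (3) follows from part (2) and Lemma~\ref{lem:CRT}.\qed

\section{Noncommutative algebras of finite length}\label{sec:fin}

We now turn to the last part of Theorem~A.

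\begin{thm}\label{thm:fin}
Let $A$ be an algebra in $\cC$.
\begin{enumerate}
\item If $A$ is prime, then it is simple and absolutely flat.
\item If $A$ is semisimple, then it is a finite product of simple algebras and is absolutely flat.
\end{enumerate}
\end{thm}

\subsection{A central polynomial}

Let $A\in\cC$ be a prime algebra. Its centre $Z$ is the kernel of the morphism $A\to A\otimes A^\ast$ adjoint to the commutator, and is a commutative subalgebra. In this section, $s,t,u,w,y$ always denote variables in $A$.

\begin{lemma}\label{lem:Capelli}
There are families $d\neq0$ in $A$ and $a\otimes b\otimes x$ in $A^{\otimes3}$, with a common parameter object, such that
\begin{equation}\label{eq:move}
d\,y\,w\;=\;a\,w\,b\,y\,x.
\end{equation}
\end{lemma}
\begin{proof}
For $c\in\bk S_n$, let $f_c:A^{\otimes n}\otimes A^{\otimes n}\to A$ be $c\otimes\mathrm{id}$ followed by
\[(x_1\otimes\cdots\otimes x_n)\otimes(y_1\otimes\cdots\otimes y_n)\mapsto y_1x_1y_2x_2\cdots y_nx_n,\]
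where the empty word is the unit of $A$. By (P), there is a least $r\geq0$ such that $f_c=0$ for some $0\neq c\in\bk S_{r+1}$. Then also $f_{c\sigma}=0$ for all $\sigma\in S_{r+1}$, so we may assume that $c_0\neq0$. By minimality, $d:=f_{c_0}$ is a non-zero family, with parameter object $A^{\otimes 2r}$.

Write $w=x_{r+1}$ and $y=y_{r+1}$. By \eqref{eq:last}, the equation $f_c=0$ expresses $dyw$ as a linear combination of words $\alpha\,w\,\beta\,y\,x_j$ with $j\leq r$. Here $\alpha$ and $\beta$ are words that together contain each of $x_1,\dots,x_r,y_1,\dots,y_r$ except $x_j$ exactly once. Let $a\otimes b\otimes x$ be the same linear combination of the families $\alpha\otimes\beta\otimes x_j$.
\end{proof}

Identity \eqref{eq:move} moves the letter $w$ to the left of $y$, at the cost of a factor $d$ that can be cancelled. This has the following consequence.

\begin{lemma}\label{lem:swap}
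If a family $p_1\otimes p_2\otimes p_3$ in $A^{\otimes3}$ satisfies $p_1sp_2tp_3=0$, then also $p_2sp_1tp_3=0$.
\end{lemma}
\begin{proof}
In \eqref{eq:move}, substitute $p_1$ for $w$ and $yp_2s$ for $y$, and multiply on the right by $tp_3$. This gives
\[d\,y\,(p_2sp_1tp_3)\;=\;a\,p_1(by)\,p_2(sxt)\,p_3\;=\;0.\]
Now apply (C1).
\end{proof}

\begin{lemma}\label{lem:central}
There is a family $g\otimes h$ in $A\otimes A$ such that
\begin{enumerate}
\item $gwh$ takes values in $Z$;
\item $gvh\neq0$ for every non-zero family $v$ in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $g\otimes h=bsa\otimes tx$. Substituting $wu$ for $w$ in \eqref{eq:move}, and multiplying \eqref{eq:move} on the right by $u$, gives two expressions for $dywu$:
\[a\,w\,(ub)\,y\,x\;=\;a\,w\,b\,y\,(xu).\]
So Lemma~\ref{lem:swap} applies to $a\otimes ub\otimes x-a\otimes b\otimes xu$, and yields $u(bsatx)=(bsatx)u$. Substituting $wt$ for $t$ proves (1).

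Suppose that $gvh=b\,s\,(av)\,t\,x$ vanishes. By Lemma~\ref{lem:swap} and \eqref{eq:move}, we get $0=a(vs)btx=dtvs$. Setting $s=1$ and applying (C1) shows that $v=0$.
\end{proof}

From here on we forget how $g\otimes h$ was constructed. In particular, its parameter object is separate from the one shared by $d$ and $a\otimes b\otimes x$.

\subsection{Proof of Theorem~\ref{thm:fin}}

An algebra with a faithful simple module is prime, and a finite product of absolutely flat algebras is absolutely flat. Hence (2) follows from (1) and Lemma~\ref{lem:CRT}. We thus assume that $A$ is prime.

\subsubsection{Simplicity}
If $I,I'$ are non-zero ideals of $Z$, then $II'A=(IA)(I'A)\neq0$, so $Z$ is prime. As $Z$ has finite length, it has a minimal non-zero ideal, which is then a faithful simple $Z$-module. By Theorem~\ref{thm:comm}, $Z$ is simple and absolutely flat.

Let $J$ be a non-zero ideal of $A$ and $v$ a variable in $J$. By Lemma~\ref{lem:central}, $gvh$ is a non-zero family in $J\cap Z$. Hence $J\cap Z=Z$ and $J=A$. So $A$ is simple.

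\subsubsection{Absolute flatness}
By Lemma~\ref{lem:central}, $z:=gdh$ is a non-zero family in $Z$. We claim that, for any family $p\otimes q$ in $A\otimes A$,
\begin{equation}\label{eq:null}
pyq=0\quad\Longrightarrow\quad p\otimes_Zq=0\ \text{ in }A\otimes_ZA.
\end{equation}
Indeed, substituting $p$ for $w$ and $h$ for $y$ in \eqref{eq:move}, and multiplying on the left by $g$, gives $zp=(gapbh)x$. The bracket lies in $Z$, so
\[zp\otimes_Zq\;=\;x\otimes_Z ga\,p(bh)q\;=\;0,\]
and the claim follows from (C2).

Now set $\theta_1\otimes\theta_2=gd\otimes h$, and let $U$ be its parameter object. Then $\theta_1\theta_2=z$, and $\theta_1y\theta_2$ is central. We can thus apply \eqref{eq:null} to $u\theta_1\otimes\theta_2-\theta_1\otimes\theta_2u$ and obtain
\[u\theta_1\otimes_Z\theta_2\;=\;\theta_1\otimes_Z\theta_2u.\]
For a right $A$-module $M$ and a left $A$-module $N$, we therefore have a well-defined morphism
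\[U\otimes(M\otimes_AN)\longrightarrow M\otimes_ZN,\qquad m\otimes_An\mapsto m\theta_1\otimes_Z\theta_2n.\]
It is natural in $M$ and $N$, and its composite with the projection onto $M\otimes_AN$ is multiplication by $z$.

Let $N'\subset N$ be a submodule, and let $K$ be the kernel of $M\otimes_AN'\to M\otimes_AN$. Since $Z$ is absolutely flat, $M\otimes_ZN'\to M\otimes_ZN$ is a monomorphism. By naturality, $U\otimes K$ is therefore sent to zero in $M\otimes_ZN'$. Hence $zK=0$, and $K=0$ by (C2). The same argument applies to a submodule of $M$. So $A$ is absolutely flat.\qed

\medskip

This completes the proof of Theorem~A.

\section{Consequences}

\subsection{Characterisations of semisimplicity}

In \cite[Theorems~5.1 and~5.15]{CS}, the main theorem is phrased as a list of equivalent conditions. We derive that form as well, still assuming only (P).

\begin{cor}\label{cor:equiv}
Let $A$ be a commutative artinian ind-algebra, respectively an arbitrary algebra in $\cC$. The following are equivalent:
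\begin{enumerate}
\item $A$ is absolutely flat;
\item for every finitely presented left module $M$, the internal Hom functor $\uHom_A(M,-)$ is exact, that is, $\uExt^1_A(M,-)=0$;
\item $A$ is a finite product of simple algebras;
\item $\JJ(A)=0$;
\item $A$ has no non-zero nilpotent ideal;
\item the monoidal category of finitely presented $A$-modules, respectively $A$-bimodules, is rigid.
\end{enumerate}
\end{cor}
\begin{proof}
The ideal $\JJ(A)$ annihilates each composition factor of the left module $A$, so it is nilpotent. Thus $(5)\Rightarrow(4)$. Theorems~\ref{thm:comm} and~\ref{thm:fin} give $(4)\Rightarrow(3)\Rightarrow(1)$.

Assume (1). The canonical morphism
\[\uHom_A(M,A)\otimes_AN\longrightarrow\uHom_A(M,N)\]
is invertible for $M=A\otimes X$ with $X\in\cC$, and both sides send cokernels in $M$ to kernels. It is therefore invertible for all finitely presented $M$, which gives (2). Invertibility for all $N$ is also the standard criterion for $M$ to have a dual, see \cite[Proposition~2.3]{De1}. This gives (6), where for bimodules we apply the argument on both sides.

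Finally, (2) and (6) each imply that $I=I^2$ for every ideal $I$, and hence imply (5). Under (6), tensoring with $A/I$ is exact, so the zero morphism $I/I^2=I\otimes_AA/I\to A/I$ is a monomorphism. Under (2), the subobject $V=\uHom_A(A/I,A)$ of $A$ maps onto $\uHom_A(A/I,A/I)=A/I$. Since $IV=0$, we find $I=I(V+I)=I^2$.
\end{proof}

\subsection{Proof of Theorem B}\label{sec:groups}

Let $\bk$ be algebraically closed. We write $\Rep G$ for the category of finite dimensional representations of $G$, which has moderate growth. A subgroup $H\subset G$ is {\bf exact} if the induction functor $\Ind^G_H$ is exact. We use two published facts about tannakian categories.
\begin{enumerate}
\item[(T1)] (Deligne) If a pretannakian category over $\bk$ has an exact $\bk$-linear symmetric monoidal functor to the modules over a non-zero commutative $\bk$-algebra, then it has one to vector spaces over $\bk$, and the latter is unique up to isomorphism. See \cite[Theorem~6.4.1]{Co1} and \cite[Theorem~7.3.1]{CEO2}.
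\item[(T2)] Such a fibre functor over $\bk$ identifies the category with $\Rep H$ for an affine group scheme $H$. A tensor functor $\Rep G\to\Rep H$ that is compatible with the forgetful functors is restriction along a homomorphism $H\to G$. This is a closed immersion if every object of $\Rep H$ is a subquotient of a restriction. See \cite[Theorem~2.11, Corollary~2.9 and Proposition~2.21]{DM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~B]
The module $A$ is simple, so $A^G=\End_A(A)$ is a field. As an equivariant $A$-module, $A\otimes_{A^G}\mL$ is a direct sum of copies of $A$, and its invariants are $\mL$. A non-zero equivariant ideal in it contains a copy of $A$, and hence a non-zero invariant. So $A\otimes_{A^G}\mL$ is a simple $G_{\mL}$-algebra. Replacing $\bk$ by $\mL$, we may assume that $A^G=\bk$.

By Theorem~\ref{thm:comm} and Corollary~\ref{cor:equiv}, the finitely generated equivariant $A$-modules form a pretannakian category $\cT$ over $\bk$, and $\Ind\cT$ is the category of all equivariant $A$-modules. Forgetting the $G$-action shows that (T1) applies to $\cT$. So $\cT$ has a fibre functor over $\bk$, and its composite with $A\otimes-:\Rep G\to\cT$ is isomorphic to the forgetful functor. Every object of $\cT$ is a quotient of some $A\otimes X$. By (T2), we can thus identify $A\otimes-$ with restriction to a subgroup $H\subset G$.

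Passing to right adjoints identifies $\Ind^G_H$, as a lax monoidal functor, with the functor that forgets the $A$-action. The latter is exact and sends the unit to $A$. Hence $H$ is exact, and $A\cong\Ind^G_H\bk=\bk[G]^H$, the algebra of functions on $G/H$.
\end{proof}

\begin{thebibliography}{CFNO}

\bibitem[Am]{Am} S.A.~Amitsur: Identities and linear dependence. Israel J. Math. 22 (1975), 127--137.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), no. 1, 105--200.

\bibitem[Br]{Br} A.~Braun: On Artin's theorem and Azumaya algebras. J. Algebra 77 (1982), no. 2, 323--332.

\bibitem[C1]{Co1} K.~Coulembier: Tannakian categories in positive characteristic. Duke Math. J. 169 (2020), no. 16, 3167--3219.

\bibitem[C2]{Co2} K.~Coulembier: Commutative algebra in tensor categories. Transform. Groups 31 (2026), no. 2, 1225--1272.

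\bibitem[C3]{Co3} K.~Coulembier: Algebraic geometry in tensor categories. arXiv:2311.02264.

\bibitem[C4]{Co4} K.~Coulembier: On geometrically reductive tensor categories. arXiv:2605.19167.

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof, V.~Ostrik: On Frobenius exact symmetric tensor categories. With an appendix by A.~Kleshchev. Ann. of Math. (2) 197 (2023), no. 3, 1235--1279.

\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof, V.~Ostrik: Incompressible tensor categories. Adv. Math. 457 (2024), Paper No. 109935.

\bibitem[CF]{CF} K.~Coulembier, J.~Flake: The Benson--Etingof--Ostrik conjecture for finite tensor categories. arXiv:2610.04096.

\bibitem[CFNO]{CFNO} K.~Coulembier, J.~Flake, J.~Newton, V.~Ostrik: Maximal nilpotence for higher Verlinde categories. arXiv:2611.14810.

\bibitem[CS1]{CS} K.~Coulembier, A.~Sherman: Absolutely flat algebras in tensor categories. arXiv:2608.13137.

\bibitem[CS2]{CS2} K.~Coulembier, A.~Sherman: Homogeneous spaces in tensor categories. arXiv:2505.04848.

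\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman: Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[D1]{De1} P.~Deligne: Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol. II, 111--195, Progr. Math. 87, Birkh\"auser, Boston, 1990.

\bibitem[D2]{De2} P.~Deligne: Cat\'egories tensorielles. Mosc. Math. J. 2 (2002), no. 2, 227--248.

\bibitem[DM]{DM} P.~Deligne, J.S.~Milne: Tannakian categories. In Hodge cycles, motives, and Shimura varieties, 101--228, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[EP]{EP} P.~Etingof, D.~Penneys: Rigidity of non-negligible objects of moderate growth in braided categories. Forum Math. Pi 14 (2026), Paper No. e7.

\bibitem[FH]{FH} W.~Fulton, J.~Harris: Representation theory. A first course. Grad. Texts in Math. 129, Springer, 1991.

\bibitem[ISF]{ISF} Integral Schur-finiteness and the Nerves-of-Steel Conjecture. Preprint, arXiv:2612.47015.

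\bibitem[Ma]{Ma} A.R.~Magid: Equivariant completions of rings with reductive group action. J. Pure Appl. Algebra 49 (1987), no. 1--2, 173--185.

\bibitem[OA]{OA} OpenAI: Fiber functors for finite symmetric tensor categories in positive characteristic. Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[OS]{OS} P.~O'Sullivan: Super Tannakian hulls. arXiv:2012.15703.

\bibitem[Ra]{Ra} Yu.P.~Razmyslov: On a problem of Kaplansky. Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 483--501.

\bibitem[Ro]{Ro} L.~Rowen: Some results on the center of a ring with polynomial identity. Bull. Amer. Math. Soc. 79 (1973), 219--223.

\end{thebibliography}

\end{document}
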